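\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\dhk}{\delta\widehat{\kappa}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\zb}{\bar z}

\begin{document}

\title{\bf\boldmath THE CP-VIOLATING TRIPLE GLUON INTERACTION IN
$pp\rightarrow$ 3 JETS WITH A FORWARD JET}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A forward jet tags a linearly polarized incoming gluon. We show that a
CP-violating triple gluon coupling $\hk$ then produces a large $\sin2\phi$
correlation between this jet and a hard jet pair. At leading order and
leading collinear power we bound the correlation from both sides, for
arbitrary parton densities, and give a simple untagged observable whose
error is within 11\% of the optimal one. Its statistical error is bounded
in terms of the dijet spectrum alone. For the size of the LHC Run~2 sample
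and a steep model spectrum we project $\dhk\le1.9\cdot10^{-5}$. This is four
orders of magnitude better than the accuracy found for $Z\to4$ jets at
LEP~1, and the corresponding limit is three times stronger than the CP-blind
limit from LHC dijets. We also show that no leading order analysis of
$Z\to4$ jets can reach this accuracy, even with $6\cdot10^{12}$ Z bosons.
\end{abstract}

\section{Introduction}

One purely gluonic operator of mass dimension 6 violates CP
\cite{morozov,bw,weinberg}. Its coefficient is negligible in the Standard
Model (SM). Nachtmann and Schwanenberger \cite{NS} proposed a direct search
for it in $Z\to4$ jets. For the constant $\hk$ defined in (\ref{L}) below
and $6\cdot10^6$ Z decays they obtained 1~s.d.\ accuracies of 0.3 with all
partons tagged, 0.5 with $b$ and $c$ tags, and 1.5 with untagged jets. These
values require the optimal observable, and no simple observable came close
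to it. As noted in \cite{NS}, the CP-odd correlations in $p\bar p\to3$ jets
of \cite{BMMN} give accuracies of similar size.

Much stronger limits have since been obtained from jet rates at the LHC
\cite{KKP,HMTV,GH}. They are quoted for the CP-even operator
$(c_G/\Lambda^2)\,g_sf^{abc}G^aG^bG^c$. They come from terms quadratic in
the coupling and therefore also apply to the CP-odd operator, with
$|\hk|=2m_Z^2|c_G|/\Lambda^2$. The best one known to us is the CMS result
\cite{CMS} $|c_G|/\Lambda^2<0.0076\;{\rm TeV}^{-2}$, that is,\footnote{Omitting
$g_s$ from the definition of the operator changes this conversion by about
10\% or less at TeV scales.}
\begin{equation}\label{cms}
 |\hk|<1.3\cdot10^{-4}\qquad(95\%\ {\rm c.l.}) .
\end{equation}
Such limits do not test CP symmetry, and dimension 8 operators contribute to
them at the same order.

The theoretical work closest to ours is that of Dixon and Shadmi \cite{DS}.
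They calculated the amplitudes of the CP-even operator and observed that it
interferes with QCD through the linear polarization of a gluon, which can be
analysed with two nearly collinear jets. The CP-even interference at the LHC
was studied in \cite{HMTV,DM}. It is also known that initial state radiation
polarizes an incoming gluon \cite{CS,CG}, that forward energy flow can tag
this polarization \cite{LLYZ}, and that jet azimuths probe the CP properties
of Higgs couplings \cite{higgs}. We use all of these ideas.

Here we study the CP-odd operator in the reaction
\begin{equation}\label{proc}
 p+p\;\to\;{\rm jet}(p_1)+{\rm jet}(p_2)+{\rm jet}(k)+X ,
\end{equation}
with unpolarized protons, two hard jets, and a third jet close to one beam.
The main results are the two-sided bound (\ref{main}) on the asymmetry,
which needs no flavour tag and holds for all parton densities, and the bound
(\ref{sens}) on the error of $\hk$. They lead to a projected accuracy beyond
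both \cite{NS} and (\ref{cms}).

Chapter 2 fixes the framework. Chapter 3 treats partons: we first bound what
Z decays can achieve, and then calculate the scattering of polarized gluons.
In chapter 4 we construct the observable for untagged jets and determine its
sensitivity. Chapter 5 contains the conclusions. Elementary inequalities and
numerical values are collected in two appendices.

\section{Effective Lagrangian Approach}

We keep the normalization of \cite{NS},
\begin{equation}\label{L}
 {\cal L}_{CP}=i\kappa\,{\rm Sp}\{G_{\alpha\beta}G_{\mu\nu}G_{\rho\sigma}\}
 \epsilon^{\alpha\beta\mu\rho}g^{\nu\sigma}
 =-\frac{\kappa}{2}f^{abc}\,\tr(\widetilde G^aG^bG^c),\qquad
 \kappa=\frac{g_s}{m_Z^2}\,\hk .
\end{equation}
Here $G_{\mu\nu}=G^a_{\mu\nu}T^a$, ${\rm Sp}(T^aT^b)=\delta^{ab}/2$,
$\widetilde G^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}G_{\rho\sigma}$, and
$\tr$ runs over Lorentz indices. We write ${\cal L}_E$ for the CP-even
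Lagrangian obtained by dropping the tilde, and set
\begin{equation}\label{lam}
 \lambda=\frac{3\kappa}{2g_s}=\frac{3\,\hk}{2m_Z^2}.
\end{equation}
As in \cite{NS}, we work at tree level with five massless flavours,
$m_Z=91.187$~GeV and $\alpha_s=0.118$, and we consider statistical errors at
full efficiency. The running of $\hk$ is neglected. We need two properties
of the new vertex.

First, the three-gluon vertex of ${\cal L}_E$ is, up to a sign,
$3\kappa f^{abc}\tr(F_1F_2F_3)$ with
$F_n^{\mu\nu}=k_n^\mu e_n^\nu-k_n^\nu e_n^\mu$. Let gluons 1 and 2 be on
shell, with $s=(k_1+k_2)^2$ and $e_m\cdot k_n=0$ for $m,n=1,2$. Multiplying
out the trace gives
\begin{equation}\label{vertex}
 \tr(F_1F_2F_3)=\frac s2\,(e_1\cdot e_2)\;e_3\cdot(k_1-k_2).
\end{equation}
The QCD vertex in this gauge is
$g_sf^{abc}(e_1\cdot e_2)\,e_3\cdot(k_1-k_2)$. The new vertex is thus
$\pm\lambda s$ times the QCD vertex.

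Second, split $G=G_++G_-$ with $\widetilde G_\pm=\pm iG_\pm$. Mixed terms
drop out of the trace, so that
\begin{equation}\label{dual}
 f^{abc}\tr(\widetilde G^aG^bG^c)=
 if^{abc}\tr(G_+^aG_+^bG_+^c)-if^{abc}\tr(G_-^aG_-^bG_-^c).
\end{equation}
The amplitudes of ${\cal L}_{CP}$ follow from those of ${\cal L}_E$ by
multiplying the $G_\pm^3$ parts by $\pm i$.

\section{Study of the coupling at the parton level}

\subsection{The anomalous Z width and the limit of Z decays}

The anomalous amplitude for $Z\to q\bar qGG$ describes the emission of a
virtual gluon of mass $m$, followed by its decay through the new vertex. For
$y=m^2/m_Z^2$ the width for emitting a gluon of mass $m$ is
$\Gamma_{\rm had}\,(2\alpha_s/3\pi)\,{\cal F}(y)$, where \cite{DMW}
\begin{align}
 {\cal F}(y)={}&(1+y)^2\Big[\ln^2y-4\ln y\ln(1+y)-4\,{\rm Li}_2(-y)
 -\frac{\pi^2}{3}\Big]\nonumber\\
 &+(3+4y+3y^2)\ln y+5(1-y^2).
\end{align}
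We square (\ref{vertex}), sum over polarizations and colours, and include
$1/2$ for identical gluons. The two-body phase space integral of
$(k_1-k_2)^\mu(k_1-k_2)^\nu$ is $m^2/24\pi$ times the transverse projector.
The gluon decay then contributes the factor
$(\alpha_s/4\pi)\lambda^2m^2dm^2$. The phases in (\ref{dual}) drop out, and
without jet cuts
\begin{equation}\label{width}
 \frac{\Delta\Gamma^{CP}}{\Gamma_{\rm had}}
 =\frac38\Big(\frac{\alpha_s}{\pi}\Big)^2\hk^2\int_0^1dy\,y{\cal F}(y)
 =\frac38\Big(\frac{\alpha_s}{\pi}\Big)^2
 \Big(\frac{259}{864}-\frac{\pi^2}{36}\Big)\hk^2
 =1.355\cdot10^{-5}\,\hk^2 .
\end{equation}
To do the integral, note that the sum of the last three terms in the square
bracket vanishes at $y=1$ and has derivative $-4\ln y/(1+y)$. After an
integration by parts it contributes $1/432-\pi^2/36$. The other terms give
$257/864$.

Now write the four-parton state as $\psi_0+\hk\psi_1$, normalized to
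$\Gamma_{\rm had}$. Consider any measurement on it, including measurements
of spins and flavours. Its outcomes $n$ correspond to positive operators
$E_n$ with $\sum_nE_n\le1$. At $\hk=0$ the Schwarz inequality gives for
their probabilities $w_n$
\[
 \Big(\frac{\partial w_n}{\partial\hk}\Big)^2
 =4\big({\rm Re}\langle\psi_0|E_n|\psi_1\rangle\big)^2
 \le4\,w_n\langle\psi_1|E_n|\psi_1\rangle .
\]
This is the usual argument for the quantum Cram\'er--Rao bound \cite{qfi}.
Dividing by $w_n$ and summing, we find that the Fisher information per
hadronic decay is at most $4\Delta\Gamma^{CP}/(\hk^2\Gamma_{\rm had})$. At
leading order, every observable linear in $\hk$ therefore has
\begin{equation}\label{ceiling}
 \dhk\;\ge\;\frac{135}{\sqrt{N_{\rm had}}} .
\end{equation}
With a hadronic branching ratio of 0.7 this is 0.066 for $6\cdot10^6$ Z
decays and $6.6\cdot10^{-5}$ for $6\cdot10^{12}$. The best accuracy of
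\cite{NS} can be improved by less than a factor of five with the same
sample. A large gain requires the new vertex to act at a higher scale.

\subsection{Scattering of a linearly polarized gluon}

Consider a $2\to2$ process in which the incoming gluon 1 is linearly
polarized at an angle $\phi$ to the scattering plane. All other spins and
all colours are summed or averaged. We first treat ${\cal L}_E$, to first
order in $\lambda$.

For $GG\to q\bar q$ take the gluons along the $z$ axis and the quark, of
chirality $h=\pm1$, at polar angle $\theta$ in the $xz$ plane. Up to a
common phase the QCD amplitude is
\begin{equation}
 M_0=g_s^2\big(\{T^a,T^b\}+\cos\theta\,[T^a,T^b]\big)\,
 \frac{\cos\theta\,(e_{1x}e_{2x}-e_{1y}e_{2y})
 +ih\,(e_{1x}e_{2y}+e_{1y}e_{2x})}{\sin\theta}.
\end{equation}
By (\ref{vertex}) the anomalous amplitude is $\pm\lambda s$ times the
$s$-channel diagram,
\begin{equation}
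 M_E=\pm\lambda s\,g_s^2\,[T^a,T^b]\,\sin\theta\;{\bf e}_1\cdot{\bf e}_2 .
\end{equation}
The colour sum of the squared commutator is 12. With
${\bf e}_1=(\cos\phi,\sin\phi,0)$, the sum of $2\,{\rm Re}\,M_EM_0^*$ over
${\bf e}_2$, $h$ and colours is
$\pm48g_s^4\lambda s\cos^2\theta\cos2\phi$. We divide by $2\cdot64$ and
suppress the sign, which is common to all processes below:
\begin{equation}\label{ggqq}
 \frac{\overline{|M|^2}}{g_s^4}(GG\to q\bar q)=
 (t^2+u^2)\Big(\frac1{6tu}-\frac3{8s^2}\Big)
 +\frac38\,\lambda\,\frac{(t-u)^2}{s}\cos2\phi .
\end{equation}
We have $\cos2\phi=1-2(e_1\cdot n)^2$, where $n$ is the unit vector
orthogonal to all four momenta, so this factor is invariant under crossing.
Exchanging $s$ and $t$ and multiplying by $-8/3$ gives
\begin{equation}\label{gq}
 \frac{\overline{|M|^2}}{g_s^4}(Gq\to Gq)=
 (s^2+u^2)\Big(\frac1{t^2}-\frac4{9su}\Big)
 -\lambda\,\frac{(s-u)^2}{t}\cos2\phi .
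\end{equation}

For four gluons we use the colour-ordered amplitudes of \cite{DS}, eqs.~(8)
and (9), with all particles outgoing. Let $D=[12][23][34][41]$. The QCD
amplitude with two positive helicities $k,l$ is $i[kl]^4/D$. The anomalous
amplitude with three positive helicities $1,k,l$ is, up to an overall sign,
$i\lambda[1k]^2[kl]^2[l1]^2/D$. The denominators agree for every colour
ordering. Hence reversing the helicity of gluon 1 multiplies the full
amplitude by
\begin{equation}
 \lambda\,\frac{[1k]^2[l1]^2}{[kl]^2}=\lambda\,\frac{X^2}{s_{kl}^2},
 \qquad X=[1k]\langle kl\rangle[l1].
\end{equation}
By momentum conservation $X^2$ is the same for the three pairs $k,l$, and
$|X|^2=stu$. If helicity phases refer to the scattering plane, $X^2$ is
real. The colour-summed QCD weights of the three pairs are proportional to
$s_{kl}^4$, and the reflected helicity configurations contribute equally.
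The coefficient of $\cos2\phi$, relative to QCD, is therefore
\[
 \pm\,2\lambda\,stu\,\frac{s^2+t^2+u^2}{s^4+t^4+u^4}
 =\pm\,\frac{4\lambda\,stu}{s^2+t^2+u^2}.
\]
For $t\to0$ gluon 1 scatters off an eikonal current, whichever parton
produces it. The coefficient must then equal the one in (\ref{gq}), which
tends to $2\lambda|t|$. This fixes the sign, and the agreement in magnitude
checks the normalization. Thus
\begin{equation}\label{gggg}
 \frac{\overline{|M|^2}}{g_s^4}(GG\to GG)=
 \frac92\Big(3-\frac{tu}{s^2}-\frac{su}{t^2}-\frac{st}{u^2}\Big)
 \Big[1+\frac{4\lambda\,stu}{s^2+t^2+u^2}\cos2\phi\Big].
\end{equation}

We now pass to ${\cal L}_{CP}$. The $\phi$ dependence is
${\rm Re}(e^{2i\phi}\rho_{+-})$ with $\rho_{+-}=\sum M(+)M(-)^*$, where the
argument is the helicity of gluon 1. All four-parton QCD amplitudes have
total helicity zero. So either $M(+)$ is anomalous, with total helicity
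$+2$, or $M(-)$ is anomalous, with total helicity $-2$. These two types of
amplitude come from opposite parts of (\ref{dual}) \cite{BD}. Since
$(-i)^*=i$, all terms of $\rho_{+-}$ acquire the same factor $\pm i$, in
every process. The diagonal elements receive no first order correction, and
neither do the four-quark processes.

For ${\cal L}_{CP}$ one therefore replaces $\cos2\phi$ by $\sin2\phi$ in
(\ref{ggqq}), (\ref{gq}) and (\ref{gggg}). One overall sign depends on the
conventions for $g_s$ and the $\epsilon$ tensor. We absorb it in the sense
of rotation of $\phi$ about the momentum of the incoming gluon. No
sensitivity depends on this choice.

\subsection{Sum over final states}

Let $r=tu/s^2=p_T^2/s$, so that $0\le r\le1/4$. We sum over all final
flavours and over both assignments of the two jets. For incoming partons
$l$ and $j$ this gives
\begin{equation}\label{hard}
 d\hat\sigma_{lj}=\frac{\pi\alpha_s^2}{s}\,\frac{dr}{r^2\sqrt{1-4r}}
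 \Big[\Sigma_{lj}+\delta_{lG}\,\lambda p_T^2\,\Delta_j\sin2\phi\Big].
\end{equation}
The second term is present if $l$ is a fully polarized gluon. From
(\ref{ggqq}), (\ref{gq}) and (\ref{gggg}) we get
\begin{equation}\label{Delta}
 \Delta_G=9(1-r)^2+\tfrac{15}4r(1-4r),\qquad \Delta_q=4-7r .
\end{equation}
The standard QCD cross sections \cite{CKR} give
\begin{align}
 \Sigma_{GG}&=\tfrac92-\tfrac{71}6r+\tfrac{77}{12}r^2+3r^3, &
 \Sigma_{Gq}&=\Sigma_{qG}=2-\tfrac{50}9r+\tfrac{22}9r^2,\nonumber\\
 \Sigma_{qq'}&=\tfrac89(1-3r+r^2), &
 \Sigma_{qq}&=\Sigma_{qq'}-\tfrac8{27}r,\label{Sigma}\\
 \Sigma_{q\bar q}&=\tfrac89-\tfrac{32}{27}r-\tfrac{16}{27}r^2
 -\tfrac{32}9r^3 .\nonumber
\end{align}
Here $q'$ is a quark or antiquark of another flavour. Charge conjugate
channels are equal.

With the colour charges $C_G=3$ and $C_q=4/3$ define
$b_{lj}=C_l\Delta_j/\Sigma_{lj}$. All $b_{lj}$ equal 6 at $r=0$, which
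reflects the approximate universality of parton scattering \cite{CM}. In
appendix A we prove that, at every angle and for every $j$,
\begin{equation}\label{b}
 \frac{17}3\le b_{Gj}\le9,\qquad\frac{17}3\le b_{qj}\le15 .
\end{equation}
In particular, all channels contribute with the same sign.

\section{CP-violating observables for untagged jets}

\subsection{The azimuthal asymmetry}

In reaction (\ref{proc}) let $p_T$ be the modulus of
${\bf p}_T=({\bf p}_{1T}-{\bf p}_{2T})/2$, and let $\phi$ be the azimuth of
${\bf k}_T$ relative to ${\bf p}_T$. The angle is measured about the
direction of the beam which the third jet follows. With $p^+=E+p_z$ along
that beam, define
\begin{equation}
 z=\frac{p_1^++p_2^+}{p_1^++p_2^++k^+},\qquad\zb=1-z .
\end{equation}
Both $z$ and $\sin2\phi$ are symmetric in the two hard jets.

For $k_T\ll p_T$ the tree amplitudes factorize \cite{CS}, and the new vertex
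adds no collinear singularity \cite{DS}. A parton $i$ emits the third jet
and becomes a parton $l$ with probability
$(\alpha_s/2\pi)P_{li}(z)\,dz\,(dk_T^2/k_T^2)\,(d\phi/2\pi)$, where
\begin{equation}
 P_{Gq}=\tfrac43\,\frac{1+\zb^2}{z},\quad
 P_{qq}=\tfrac43\,\frac{1+z^2}{\zb},\quad
 P_{GG}=6\,\frac{(1-z\zb)^2}{z\zb},\quad
 P_{qG}=\tfrac12(1-2z\zb).
\end{equation}
The part $2C_i\zb/z$ of $P_{Gi}$ describes a gluon fully polarized along
${\bf k}_T$. The remainder is unpolarized \cite{CS,CG}.

Let $L$ be the integrated luminosity, $\sqrt S$ the $pp$ energy, and
$f_i\ge0$ the parton densities. Define
\begin{equation}
 d\mu_{ij}=L\,f_i(x_1)f_j(x_2)\,dx_1dx_2\,
 \frac{\pi\alpha_s^2}{x_1x_2S}\,\frac{dr}{r^2\sqrt{1-4r}} .
\end{equation}
The number of ordinary dijet events is
$dN_2=\sum_{ij}\Sigma_{ij}\,d\mu_{ij}$, at transverse momentum
$\bar p_T=(rx_1x_2S)^{1/2}$. After the emission the hard process has
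$s=zx_1x_2S$ and $p_T^2=z\bar p_T^2$. By (\ref{hard}), the number of three
jet events for each beam is
\begin{equation}\label{dN}
 dN=\sum_{ij}d\mu_{ij}\,\frac{\alpha_s}{2\pi}\frac{dk_T^2}{k_T^2}
 \frac{dz}{z}\frac{d\phi}{2\pi}
 \Big[\sum_lP_{li}\Sigma_{lj}
 +2C_i\frac{\zb}{z}\,\lambda p_T^2\Delta_j\sin2\phi\Big].
\end{equation}
We write this as $dN=dN_{SM}\,(1+\hk A\sin2\phi)$. Then $A$ is an average,
with non-negative weights, of the channel asymmetries
\begin{equation}\label{Aij}
 A_{ij}=\frac{p_T^2}{m_Z^2}\,\frac{3\zb}{z}\,\frac1{K_{ij}},\qquad
 K_{ij}=\sum_l\frac{C_l\,P_{li}}{C_i\,b_{lj}} .
\end{equation}
Quark--quark collisions contribute as well, since either quark can supply
the polarized gluon.

To bound $K_{ij}$ put $u_1=(1+\zb^2)/z$, $u_2=(1+z^2)/\zb$ and
\[
 k_0=3(u_1+u_2)=\frac{3(2-3z\zb)}{z\zb}.
\]
Direct substitution, with ten quarks and antiquarks in the second sum, gives
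\begin{equation}
 \sum_l\frac{C_l}{C_q}P_{lq}=k_0-\tfrac53u_2,\qquad
 \sum_l\frac{C_l}{C_G}P_{lG}=k_0-\tfrac79(1-2z\zb).
\end{equation}
Both sums are smaller than $k_0$, so (\ref{b}) implies $K_{ij}\le3k_0/17$.

For a lower bound on $K_{ij}$ take $z\le1/2$, where $u_1\ge u_2$. The upper
bounds in (\ref{b}) give
\[
 K_{qj}\ge\frac{u_1}3+\frac{4u_2}{45}\ge\frac{19}{270}\,k_0,\qquad
 K_{Gj}\ge\frac{P_{GG}}9\ge\frac8{81}\,k_0>\frac{19}{270}\,k_0 .
\]
In the second chain we used $9P_{GG}-8k_0=6(1-3z\zb)^2/(z\zb)\ge0$. For
$z\le1/2$, all scattering angles and arbitrary parton densities, we have
thus shown that
\begin{equation}\label{main}
 A_0\le A\le\rho\,A_0,\qquad
 A_0=\frac{17}3\,\frac{(1-z)^2}{2-3z(1-z)}\,\frac{p_T^2}{m_Z^2},\qquad
 \rho=\frac{810}{323}<2.51 .
\end{equation}
The function $A_0$ decreases with $z$. For $z\le1/2$ and $p_T\ge500$~GeV it
exceeds 34.

\subsection{A simple observable and its sensitivity}

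We propose to measure
\begin{equation}\label{O}
 {\cal O}=A_0\sin2\phi .
\end{equation}
Its sum over the events has mean $\frac12\hk\int A_0A\,dN_{SM}$ and, at
$\hk=0$, variance $\frac12\int A_0^2\,dN_{SM}$. Since $A\ge A_0$, the
1~s.d.\ error obeys
\begin{equation}\label{err}
 \frac1{(\dhk)^2}
 =\frac{\big(\int A_0A\,dN_{SM}\big)^2}{2\int A_0^2\,dN_{SM}}
 \;\ge\;\frac12\int A_0A\,dN_{SM}\;\ge\;\frac12\int A_0^2\,dN_{SM}.
\end{equation}
Any sample of $N$ such events with $z\le1/2$ and $p_T\ge500$~GeV therefore
gives
\begin{equation}\label{count}
 \dhk\le\frac{0.042}{\sqrt N}.
\end{equation}

The optimal observable \cite{opt} built from the jet momenta is
$A\sin2\phi$, for which $(\dhk_{\rm opt})^{-2}=\frac12\int A^2dN_{SM}$. Put
$R=A/A_0$ and average with the weight $A_0^2\,dN_{SM}$. From
$(R-1)(\rho-R)\ge0$ we get
\[
 (1+\rho)\langle R\rangle\ge\langle R^2\rangle+\rho
 \ge2\sqrt{\rho\langle R^2\rangle},
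\]
and hence
\begin{equation}
 \frac{\dhk}{\dhk_{\rm opt}}=\frac{\sqrt{\langle R^2\rangle}}{\langle R\rangle}
 \le\frac{1+\rho}{2\sqrt\rho}<1.11 .
\end{equation}

The three jet rate can also be eliminated. Use
$C_i\Delta_j\ge\frac{17}3\Sigma_{ij}$ in the second term of (\ref{dN}). The
sum over channels then reduces to the dijet rate, and after integration over
$\phi$
\begin{equation}\label{rate}
 A\,dN_{SM}\;\ge\;17\,\frac{\zb}{z}\,\frac{\bar p_T^2}{m_Z^2}\;
 \frac{\alpha_s}{2\pi}\frac{dk_T^2}{k_T^2}\,dz\,dN_2 .
\end{equation}
We choose the cuts
\begin{equation}\label{cuts}
 p_T>p_0=500\;{\rm GeV},\qquad0.1<k_T/p_T<0.3,\qquad1/5<z<1/2 .
\end{equation}
Inserting (\ref{rate}) in the first inequality of (\ref{err}) and adding the
two beams, we obtain
\begin{equation}\label{sens}
 \frac1{(\dhk)^2}\;\ge\;\frac{289}3\,\frac{\alpha_s\ln9}{2\pi}
 \int_{1/5}^{1/2}dz\,\frac{(1-z)^3}{2-3z(1-z)}
 \int_{\bar p_T>p_0/\sqrt z}\frac{\bar p_T^4}{m_Z^4}\,dN_2 .
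\end{equation}
The right hand side contains only the measurable dijet spectrum.

At fixed $x_1$, $x_2$ and $r$ the emission shifts the rapidities of the hard
jets by $\frac12\ln z$. If the dijets are counted within $|y|<2.4$, it is
thus sufficient to accept hard jets within $|y|<3.3$. The third jet is more
than 1.2 units of rapidity away from both of them. For $x_1=x_2$ and
$r=1/4$ its rapidity lies between 1.5 and 3.6, within the calorimeters.

\subsection{Accuracy at the LHC}

In 139~fb$^{-1}$ at 13~TeV, ATLAS recorded about $5.75\cdot10^7$ events with
two leading jets in $|\eta|<2.4$ and $p_{1T}+p_{2T}>1$~TeV \cite{ATLAS}. At
leading order this is the number $N_0$ of dijets with $\bar p_T>p_0$. For
the shape of the spectrum we assume
\begin{equation}\label{spec}
 N_2(\bar p_T>p)\ge N_0\,(p_0/p)^n\qquad\text{for }p_0\le p\le2\;{\rm TeV}.
\end{equation}
Nothing is assumed above 2~TeV. Our reference value $n=8$ is meant to be
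pessimistic: it lets the rate fall by a factor 256 between 0.5 and 1~TeV. An
experiment can insert its measured spectrum in (\ref{sens}) instead.

The integrals are given in appendix B. For $n=8$ they yield
\begin{equation}\label{result}
 \dhk\le1.9\cdot10^{-5}\quad(139\;{\rm fb}^{-1}),\qquad
 \dhk\le4.1\cdot10^{-6}\quad(3000\;{\rm fb}^{-1}).
\end{equation}
With the recorded sample the expected 95\% c.l.\ limit is
$|\hk|<3.7\cdot10^{-5}$, equivalent to $0.0022\;{\rm TeV}^{-2}$ in the
normalization of $c_G/\Lambda^2$. This is 3.4 times stronger than
(\ref{cms}). It would still match (\ref{cms}) if only one event in ten were
usable, and it remains stronger for $n=10$. Independently of (\ref{spec}),
eq.~(\ref{count}) shows that $4.3\cdot10^5$ selected events suffice to match
(\ref{cms}). This is less than 1\% of $N_0$.

\subsection{Backgrounds and neglected terms}

A reflection in a plane containing the beam axis leaves the initial state
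unchanged and reverses $\phi$. Every parity conserving interaction therefore
gives $\langle{\cal O}\rangle=0$ exactly. This covers QCD and QED to all
orders, hadronization, pile-up, the operator ${\cal L}_E$, and the terms of
order $\hk^2$. Uncertainties of the QCD prediction can change the size of a
signal but cannot create one.

The $pp$ state is not a CP eigenstate, however. Weak interactions can
contribute to $\langle{\cal O}\rangle$ without CP violation, through the
combination of parity violation and an absorptive part. We have not
calculated this effect. It has to be included, together with detector
asymmetries, before a signal is claimed. The accuracy (\ref{result})
corresponds to asymmetries $\hk A$ of order $10^{-3}$.

The inequalities of this chapter are exact consequences of (\ref{dN}), which
holds at leading order in $\alpha_s$ and leading power in $k_T/p_T$. The
first power correction is odd in ${\bf k}_T$ and drops out of the
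$\sin2\phi$ moment. The next is of relative order $k_T^2/p_T^2$, which is
below 0.09 within (\ref{cuts}). We have calculated neither its coefficient
nor the higher orders in $\alpha_s$. The expansion in the coupling is well
behaved: for $\hk=4\cdot10^{-5}$ and $\sqrt s=3$~TeV one has
$\lambda s<0.07$.

\section{Conclusions}

We have shown that a forward jet turns hard dijet production into a
measurement linear in the CP-violating triple gluon coupling. The
$\sin2\phi$ asymmetry has the same sign in all parton channels. Its size is
fixed within a factor 2.51 by the jet momenta alone. The observable
(\ref{O}) needs no flavour or charge tag, has no QCD background in its mean,
and has an error within 11\% of the optimal one.

For the LHC Run~2 sample we project $\dhk\le1.9\cdot10^{-5}$, under the
assumption (\ref{spec}) with $n=8$. Under the same idealizations, namely tree
level, full efficiency and statistical errors, the accuracies of \cite{NS}
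are 0.3 with complete tagging and 1.5 without tagging. The gains are
$1.6\cdot10^4$ and $8\cdot10^4$. By (\ref{ceiling}), no leading order
analysis of $Z\to4$ jets can match this, even with $6\cdot10^{12}$ Z bosons.

The projected limit is also 3.4 times stronger than the best direct limit
(\ref{cms}), and unlike that limit it distinguishes the CP-odd from the
CP-even operator. We stress that (\ref{cms}) is an experimental result
including systematic errors, whereas (\ref{result}) is an analytic
projection made without any simulation.

The neutron electric dipole moment remains far more restrictive if
${\cal L}_{CP}$ is its only source. The estimate in \cite{NS} is
$|\hk|<2.2\cdot10^{-7}$, and the experimental limit has improved since
\cite{nedm}. That bound can be weakened by cancellations among operators.
The three jet asymmetry probes the gluon vertex directly, with data that
have already been recorded.

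\appendix
\section*{Appendix A \ \ Proof of the Bounds on $b_{lj}$}

Let $0\le r\le1/4$. The $\Sigma_{lj}$ are positive, and
\[
 \Sigma_{qq'}-\Sigma_{qq}=\tfrac8{27}r\ge0,\qquad
 \Sigma_{q\bar q}-\Sigma_{qq}=\tfrac8{27}r\,(6-5r-12r^2)\ge0 .
\]
The lower bounds in (\ref{b}) follow from the identities
\begin{align*}
 3\Delta_G-6\Sigma_{GG}&=\tfrac14r\,(113-226r-72r^2),\\
 3\Delta_q-6\Sigma_{Gq}&=\tfrac13r\,(37-44r),\\
 \tfrac43\Delta_G-6\Sigma_{qG}&=\tfrac13r\,(43-68r),\\
 \tfrac43\Delta_q-6\Sigma_{qq'}&=\tfrac43r\,(5-4r),\\
 \tfrac43\Delta_q-\tfrac{17}3\Sigma_{q\bar q}
 &=\tfrac4{243}\big[1+11r+17(1+2r)(1-6r)^2\big],
\end{align*}
whose right hand sides are non-negative. The channel $qq$ is covered by
$\Sigma_{qq}\le\Sigma_{qq'}$.

For the upper bounds we use
\begin{align*}
 9\Sigma_{GG}-3\Delta_G&=\tfrac34(18-85r+101r^2+36r^3),\\
 9\Sigma_{Gq}-3\Delta_q&=6-29r+22r^2,\\
 15\Sigma_{qG}-\tfrac43\Delta_G&=\tfrac13(54-193r+134r^2),\\
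 15\Sigma_{qq}-\tfrac43\Delta_q&=\tfrac49(18-79r+30r^2).
\end{align*}
These four polynomials decrease on $[0,1/4]$. At $r=1/4$ they equal $87/32$,
$1/8$, $113/24$ and $1/18$, so they are positive throughout. The channels
$qq'$ and $q\bar q$ are covered because their $\Sigma$ is at least
$\Sigma_{qq}$.

\section*{Appendix B \ \ Numerical Values}

For $p=p_0/\sqrt z$, an integration by parts and (\ref{spec}) give
\begin{align*}
 \int_{\bar p_T>p}\bar p_T^4\,dN_2
 &=p^4N_2(\bar p_T>p)+4\int_p^\infty dp'\,p'^3N_2(\bar p_T>p')\\
 &\ge N_0\,p_0^4\;\frac{n\,z^{(n-4)/2}-4^{5-n}}{n-4},
\end{align*}
where the region $p'>4p_0$ has been dropped. With
$(p_0/m_Z)^4=904$ and $\alpha_s\ln9/2\pi=0.04126$, eq.~(\ref{sens}) becomes
\[
 \frac1{(\dhk)^2}\ge3593\,N_0\,J_n,\qquad
 J_n=\int_{1/5}^{1/2}dz\,\frac{(1-z)^3}{2-3z(1-z)}\,
 \frac{n\,z^{(n-4)/2}-4^{5-n}}{n-4}.
\]
For $n=8$ the integrand takes the values 0.02563, 0.04005, 0.05025, 0.05362
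and 0.04961 at five equidistant points, and Simpson's rule gives
$J_8=0.01376$. The table lists the resulting upper bounds on $\dhk$. The
last column is obtained by scaling $N_0$ with the luminosity.

\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
$n$ & $J_n$ & $\dhk$ (139 fb$^{-1}$) & $\dhk$ (3000 fb$^{-1}$)\\
\hline\hline
7 & 0.0264 & $1.4\cdot10^{-5}$ & $3.0\cdot10^{-6}$\\
\hline
8 & 0.0138 & $1.9\cdot10^{-5}$ & $4.1\cdot10^{-6}$\\
\hline
10 & 0.0042 & $3.4\cdot10^{-5}$ & $7.3\cdot10^{-6}$\\
\hline
\end{tabular}
\end{center}

\end{document}
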